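\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ll}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sid}{Sid}

\begin{document}
\title[Projection constants in all degrees]{Projection constants of Boolean cube function spaces in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spaces of $d$-homogeneous functions and of functions of degree at most $d$ on $\{-1,+1\}^N$. For fixed $d$, the asymptotics of their projection constants were found by Defant, Galicer, Mansilla, Masty{\l}o and Muro. We prove a formula that holds for all degrees at once, with a relative error $O(N^{-1/2})$ whose order is exact. It contains a new arithmetic factor: if $d/N\to\sin^2\alpha$ with $0<\alpha\le\pi/4$, the normalized constants converge along every such sequence precisely when $\alpha/\pi$ is irrational. We also obtain two-sided estimates with optimal constants in all large dimensions, and applications to Sidon constants.
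\end{abstract}
\maketitle

\section{Introduction}

This article is about projection constants of spaces of functions on the Boolean cube whose degree may grow with the dimension. For a family $\mathcal S$ of subsets of $[N]=\{1,\dots,N\}$, let $\Bb^N_{\mathcal S}$ be the real span of the Walsh functions $x^S=\prod_{k\in S}x_k$, $S\in\mathcal S$, with the supremum norm on $\{-1,+1\}^N$. The families $\{|S|=d\}$ and $\{|S|\le d\}$ give the spaces $\Bb^N_{=d}$ and $\Bb^N_{\le d}$. The projection constant $\lam(X)$ of a finite-dimensional Banach space $X$ is the least $C$ such that every Banach space containing $X$ isometrically admits a projection onto $X$ of norm at most $C$.

Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem 4.1]{DGMMM} proved that, for each fixed $d$,
\begin{equation}\label{old}
\lim_{N\to\infty}\frac{\lam(\Bb^N_{=d})}{N^{d/2}}
=\lim_{N\to\infty}\frac{\lam(\Bb^N_{\le d})}{N^{d/2}}
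=\frac{\EE|h_d(Z)|}{d!}\,,
\end{equation}
where $h_d$ is the $d$-th probabilists' Hermite polynomial and $Z$ is a standard Gaussian variable. This limit has since been extended to Hamming schemes \cite{Hamming} and to polynomials on $\ell_r^N$, $2\le r\le\infty$ \cite{DM}, in both cases with the degree fixed. For arbitrary $d$, the estimate in \cite{DGMMM} is
\[
e^{-d/2}\binom Nd^{1/2}\le\lam(\Bb^N_{=d})\le\binom Nd^{1/2}.
\]

We remove the restriction on the degree. By symmetry it is enough to consider $1\le d\le N/2$. In Theorem~\ref{main} we show that, uniformly in this range,
\[
\lam(\Bb^N_{=d})=\binom Nd^{1/2}\,\frac{\EE|h_d(Z)|}{\sqrt{d!}}\,
\Big(1-\frac dN\Big)^{-1/4}\big(R(N,d)+O(N^{-1/2})\big).
\]
Here $R(N,d)$ is an explicit series that measures how close $\frac1\pi\arcsin\sqrt{d/N}$ is to rational numbers with small denominator. It tends to $1$ if $d=o(N)$, but it can oscillate when $d/N$ has a positive limit, and we find all its limit points. It also follows that the asymptotic equality in \eqref{old} persists exactly for $d=o(\sqrt N)$. Proposition~\ref{cumulative} reduces the spaces $\Bb^N_{\le d}$ to the homogeneous ones, for every $d$.

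For estimates without error terms, the natural scale is
\[
\Lambda(N,d):=\binom Nd\Big(\frac dN\Big)^{d/2}\Big(1-\frac dN\Big)^{(N-d)/2}.
\]
Theorem~\ref{sharp} states that
\[
\Lambda(N,d)\le\lam(\Bb^N_{=d})<\sqrt2\,\Lambda(N,d)
\]
for all but finitely many pairs $(N,d)$, and that both constants are optimal. With $2$ in place of $\sqrt2$ this holds for every pair. We do not decide whether there are any exceptional pairs for $\sqrt2$.

The constant $\lam(\Bb^N_{=d})$ is the $L_1$-norm of a Krawtchouk polynomial. Pointwise asymptotics of these polynomials are well studied (see, e.g., \cite{Dom,Sha}), and the $L_1$-asymptotics of Hermite polynomials are due to Larsson-Cohn \cite{LC}. We work instead with the Fourier coefficients of $\cos^{N-d}t\,\sin^dt$. Expanding such a function near its points of maximal modulus is a standard method for convolution powers \cite{DS,RS}. The additional difficulty here is that these points move with $d/N$, and merge as $d/N\to0$.

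We end with consequences for the comparison of Sidon and projection constants in \cite[Theorem 5.1]{DGMMM}. The constant in that comparison cannot be bounded, whereas in high dimensions the reverse inequality holds with an absolute constant.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants that may change from line to line. Constants implied by $O$ and $\asymp$ are absolute unless a subscript indicates otherwise.

\subsection{Projection constants and Krawtchouk polynomials}
We use the following consequence of Rudin's averaging method \cite[Theorem 3.1]{DGMMM}:
\begin{equation}\label{rudin}
\lam(\Bb^N_{\mathcal S})=2^{-N}\sum_{x\in\{-1,+1\}^N}\Big|\sum_{S\in\mathcal S}x^S\Big|.
\end{equation}
Multiplication by $x^{[N]}$ shows that $\lam(\Bb^N_{=d})=\lam(\Bb^N_{=N-d})$. If $x$ has $k$ negative coordinates, then $\sum_{|S|=d}x^S=K^N_d(k)$, where
\[
\sum_d K^N_d(k)z^d=(1-z)^k(1+z)^{N-k}.
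\]
Summing $(-1)^{|S\cap T|}$ over $|S|=d$, $|T|=k$ in two ways gives the classical relation
\begin{equation}\label{recip}
\binom NkK^N_d(k)=\binom NdK^N_k(d).
\end{equation}

\subsection{Hermite polynomials and Stirling's formula}
We have $h_d(x)e^{-x^2/2}=(-\partial_x)^de^{-x^2/2}$. Differentiating the Fourier transform of the Gaussian therefore gives
\begin{equation}\label{hermite}
\int_0^\infty s^de^{-s^2/2}\cos\Big(xs-\frac{d\pi}2\Big)\,ds=\sqrt{\frac\pi2}\,h_d(x)e^{-x^2/2}.
\end{equation}
We put
\[
\rho_d:=(e/d)^{d/2}\,\EE|h_d(Z)|.
\]
For integers $n\ge1$, Stirling's formula with its decreasing positive remainder yields
\begin{equation}\label{stirling}
\Gamma(n+\tfrac12)\le\sqrt{2\pi}\,(n/e)^n\le n!/\sqrt n,
\qquad (2n-1)!!\le\sqrt2\,(2n/e)^n.
\end{equation}

\subsection{Riemann sums}
Let $\Var$ denote total variation, let $\Ll$ be a translate of $\delta\ZZ$, and let $g$ be integrable on $\RR$. The first two Euler--Maclaurin estimates are
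\begin{equation}\label{riemann}
\Big|\delta\sum_{x\in\Ll}g(x)-\int g\Big|\le\delta\Var(g),
\qquad
\Big|\delta\sum_{x\in\Ll}g(x)-\int g\Big|\le\delta^2\Var(g'),
\end{equation}
the second one for absolutely continuous $g$.

\section{Integral formula}

For $0\le d\le N$ put $a=N-d$ and
\[
F(t)=\cos^at\,\sin^dt=\sum_{m\in N+2\ZZ}c_me^{imt},\qquad \theta=\arcsin\sqrt{d/N}.
\]
Then $\|F\|_\infty=F(\theta)$ and $\Lambda(N,d)=\binom NdF(\theta)$. All our results start from the following form of \eqref{rudin}.

\begin{proposition}\label{wiener}
We have $\lam(\Bb^N_{=d})=\binom Nd\sum_m|c_m|$, and
\begin{equation}\label{cm}
|c_m|=\frac2\pi\Big|\int_0^{\pi/2}F(t)\cos\Big(mt-\frac{d\pi}2\Big)\,dt\Big|,\qquad m\in N+2\ZZ.
\end{equation}
\end{proposition}

\begin{proof}
Expanding $F$ gives $|c_{N-2k}|=2^{-N}|K^N_k(d)|$, so the first claim follows from \eqref{rudin} and \eqref{recip}. For the second, note that $F(t)e^{-imt}$ has period $\pi$ and that $F(-t)=(-1)^dF(t)$.
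\end{proof}

From now on we write
\[
Q(N,d):=\frac{\lam(\Bb^N_{=d})}{\Lambda(N,d)}=\frac{\sum_m|c_m|}{\|F\|_\infty}.
\]

\begin{corollary}\label{two}
For $1\le d\le N-1$ we have $1\le Q(N,d)<2$. In particular,
\begin{equation}\label{order}
\lam(\Bb^N_{=d})\asymp\min\{d,N-d\}^{-1/4}\binom Nd^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
The lower bound is the triangle inequality. For the upper bound we argue as in Carlson's inequality. The beta integral and \eqref{stirling} give
\[
J:=\sum|c_m|^2=\frac{\Gamma(a+\frac12)\Gamma(d+\frac12)}{\pi N!}\le\sqrt{\frac2{\pi N}}\,F(\theta)^2.
\]
Since $F'=(d\cot t-a\tan t)F$, the beta integral also gives
\[
\sum m^2|c_m|^2=NJ\Big(\frac d{2d-1}+\frac a{2a-1}\Big)\le2NJ.
\]
Moreover, $\sum_{m\in N+2\ZZ}(m^2+s^2)^{-1}\le\frac\pi{2s}\coth\frac{\pi s}2$. With $s^2=2N\ge4$, the Cauchy--Schwarz inequality yields $Q(N,d)^2\le2\sqrt\pi\coth\pi<4$. Finally, \eqref{order} follows from Stirling's formula.
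\end{proof}

Next we compare the two scales of spaces. Note the shift in the dimension.

\begin{proposition}\label{cumulative}
For $N\ge2$ and $0\le d\le N-1$,
\[
\lam(\Bb^N_{\le d})=2^{-N}\dim\Bb^N_{\le d}+\Big(1+O\Big(\frac{\log N}N\Big)\Big)\lam(\Bb^{N-1}_{=d}).
\]
In particular, $\lam(\Bb^N_{\le d})=(1+O(N^{-1/2}))\lam(\Bb^{N-1}_{=d})$ for $1\le d\le N-2$.
\end{proposition}

\begin{proof}
In this proof $F$ and $c_m$ belong to the pair $(N-1,d)$. The point $(1,\dots,1)$ contributes $2^{-N}\dim\Bb^N_{\le d}$ to \eqref{rudin}. For $k\ge1$, dividing the generating function by $1-z$ shows that $\sum_{j\le d}K^N_j(k)=K^{N-1}_d(k-1)$. Put $m=N+1-2k$, and use \eqref{recip} and $|c_m|=|c_{-m}|$. The other points then contribute
\[
\binom{N-1}d\sum_{|m|<N}\frac N{N+1-m}|c_m|=\binom{N-1}d\sum_{|m|<N}w_m|c_m|,
\qquad w_m=\frac{N(N+1)}{(N+1)^2-m^2}.
\]
Since $|\cos(t+iy)|^2+|\sin(t+iy)|^2=\cosh2y\le e^{2y^2}$, homogeneity gives $|F(t+iy)|\le e^{Ny^2}\|F\|_\infty$. Shifting the contour, we obtain $|c_m|\le e^{-m^2/(4N)}\|F\|_\infty$.

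If $m^2\le16N\log N$, then $w_m=1+O(N^{-1}\log N)$. As $0\le w_m\le N$, the sum of $|w_m-1||c_m|$ over the remaining $m$ is at most $N^{-2}\|F\|_\infty\le N^{-2}\sum|c_m|$. This proves the first claim. The second follows because $\lam(\Bb^{N-1}_{=d})\ge c\sqrt N$ for $1\le d\le N-2$, by \eqref{order}.
\end{proof}

\section{The limit case}

For $1\le d\le N/2$, so that $0<\theta\le\pi/4$, define
\[
R(N,d):=1-2\sum_{j,l\ge1}\frac{(-1)^{j(d+1)+lN}}{4j^2-1}\,e^{-N(2j\theta-\pi l)^2}.
\]
The following extension of \eqref{old} is our main result.

\begin{theorem}\label{main}
Uniformly for $1\le d\le N/2$,
\[
\frac{\lam(\Bb^N_{=d})}{\sqrt{\dim\Bb^N_{=d}}}
=\frac{\EE|h_d(Z)|}{\sqrt{d!}}\Big(1-\frac dN\Big)^{-1/4}\big(R(N,d)+O(N^{-1/2})\big),
\]
and $R(N,d)=1+O(d/N)$. The error $O(N^{-1/2})$ cannot be replaced by $o(N^{-1/2})$.
\end{theorem}

The first consequence describes how far the fixed-degree formula remains valid.

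\begin{corollary}\label{small}
Let $N\to\infty$ and $1\le d=d(N)\le N/2$. Then
\[
\lam(\Bb^N_{=d})\sim N^{d/2}\,\frac{\EE|h_d(Z)|}{d!}\quad\text{if and only if}\quad d=o(\sqrt N).
\]
The relation $\lam(\Bb^N_{=d})\sim\binom Nd^{1/2}\EE|h_d(Z)|/\sqrt{d!}$ holds whenever $d=o(N)$.
\end{corollary}

Indeed, the second claim is immediate. The two right-hand sides differ by the factor $\prod_{j<d}(1-j/N)^{1/2}$. It tends to $1$ exactly when $d=o(\sqrt N)$, and it tends to $0$ along any subsequence on which $d/N$ is bounded below. This gives the first claim.

For degrees proportional to the dimension there is a dichotomy.

\begin{corollary}\label{linear}
Let $0<\alpha\le\pi/4$, and consider
\begin{equation}\label{normalized}
\frac{\pi^{5/4}\sqrt{\sin2\alpha}}{2^{9/4}}\;N^{1/4}\,\frac{\lam(\Bb^N_{=d})}{\sqrt{\dim\Bb^N_{=d}}}
\end{equation}
along sequences with $N\to\infty$, $d\le N/2$ and $d/N\to\sin^2\alpha$. If $\alpha/\pi$ is irrational, then \eqref{normalized} tends to $1$. If $2\alpha/\pi=p/q$ in lowest terms, then the set of all possible limits is the interval
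\[
\Big[\frac\pi{2q}\cot\frac\pi{2q},\ \frac\pi{2q}\csc\frac\pi{2q}\Big].
\]
\end{corollary}

The widest interval belongs to the middle degree, and it determines the best constants in Corollary~\ref{two} for large $N$.

\begin{theorem}\label{sharp}
There is $N_0$ such that, for all $N\ge N_0$ and $1\le d\le N-1$,
\[
\Lambda(N,d)\le\lam(\Bb^N_{=d})<\sqrt2\,\Lambda(N,d).
\]
Both constants are optimal: $Q(2d,d)=1$ and $\lim_{d\to\infty}Q(2d+1,d)=\sqrt2$.
\end{theorem}

For the proofs we rescale $F$ at its maximum and approximate it in two ways, one suited to $d\le\sqrt N$ and the other to $d\ge\sqrt N$. We may assume that $N\ge4$ and $1\le d\le N/2$.

\subsection{Rescaling}
Put
\[
\omega=\theta\sqrt N,\qquad \delta=2/\sqrt N,\qquad \Ll=N^{-1/2}(N+2\ZZ).
\]
Then $d\le\omega^2\le\pi^2d/8$. For a real Lipschitz function $G$ let
\[
\|G\|_*=\operatorname*{ess\,sup}_{u\in\RR}\,(1+|u|)^4\big(|G(u)|+|G'(u)|\big).
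\]
If this is finite, define
\[
T_G(x)=\int G(u)\cos\Big((\omega+u)x-\frac{d\pi}2\Big)\,du,\qquad
\Sigma(G)=\frac\delta\pi\sum_{x\in\Ll}|T_G(x)|.
\]
Let $W(x)=\int G(u)e^{iux}du$. For $j\le2$, the function $u^jG$ and its derivative have $L_2$-norm at most $C\|G\|_*$. Hence $\|W^{(j)}\|_1\le C\|G\|_*$ by the Plancherel and Cauchy--Schwarz inequalities. Applying \eqref{riemann} to $|W|$ for the first bound, we get
\begin{equation}\label{cont}
\Sigma(G)\le C\|G\|_*,\qquad \|T_G''\|_1\le C\omega^2\|G\|_*.
\end{equation}
Note that $\Sigma$ is a seminorm.

Write $t=\theta+u/\sqrt N$ and $y=t/\theta=1+u/\omega$. We define
\[
B(u)=\frac{F(t)}{F(\theta)}\,\mathbf 1_{\{0<t<\pi/2\}},\qquad
B_0(u)=y^de^{d(1-y^2)/2}\,\mathbf 1_{\{y>0\}}.
\]
By \eqref{cm},
\begin{equation}\label{QS}
Q(N,d)=\Sigma(B).
\end{equation}

\begin{lemma}\label{tails}
Almost everywhere, $|B|+|B'|+|B_0|+|B_0'|\le Ce^{-u^2/8}$.
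\end{lemma}

\begin{proof}
For $0<t<\pi/2$ let $H(u)=(\cos t/\cos\theta)^{a-1}(\sin t/\sin\theta)^{d-1}$. Then $|(\log H)'(0)|=(\cot\theta-\tan\theta)/\sqrt N\le1$ and $(\log H)''\le-(N-2)/N\le-1/2$. Thus $H\le e^{|u|-u^2/4}$. We have
\[
B=\frac{\sin2t}{\sin2\theta}\,H,\qquad B'=\frac{2\sqrt N\sin(\theta-t)\sin(\theta+t)}{\sin2\theta}\,H.
\]
Both factors in front of $H$ are $O((1+|u|)^2)$, since $\sqrt N\sin2\theta\ge1$.

Similarly, $y\le e^{u/\omega}$ gives $H_0:=y^{d-1}e^{d(1-y^2)/2}\le e^{|u|-u^2/4}$ for $y>0$. It remains to note that $B_0=yH_0$ and $B_0'=\frac d\omega(1-y^2)H_0$.
\end{proof}

\subsection{Small degrees}

\begin{lemma}\label{first}
We have $Q(N,d)=\rho_d+O(d/N)$.
\end{lemma}

\begin{proof}
For $0<t\le1$ write $B=B_0e^{\xi}$. Both $B$ and $B_0$ attain their maximum $1$ at $u=0$, so $\xi(0)=\xi'(0)=0$. Since $d/\theta^2=N+O(d)$,
\[
N\xi''(u)=d\Big(\frac1{t^2}-\frac1{\sin^2t}\Big)-\frac a{\cos^2t}+\frac d{\theta^2}=O(d+Nt^2)=O(d+u^2).
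\]
Therefore $|\xi|+|\xi'|\le C(d/N)(1+|u|)^4$. From $|e^\xi-1|\le|\xi|(1+e^\xi)$ and $B_0'e^\xi=B'-\xi'B$ we get
\[
|B-B_0|\le|\xi|(B+B_0),\qquad
|B'-B_0'|\le|\xi|\big(|B_0'|+|B'|+|\xi'|B\big)+|\xi'|B.
\]
We combine these bounds with Lemma~\ref{tails}. For $t>1$ we have $u>\sqrt N/5$, and that lemma alone suffices. Thus $\|B-B_0\|_*=O(d/N)$, and \eqref{cont} and \eqref{QS} give $Q(N,d)=\Sigma(B_0)+O(d/N)$.

By \eqref{hermite}, with $\kappa=\omega/\sqrt d$, the function $T=T_{B_0}$ is
\[
T(x)=\sqrt{\pi/2}\,(e/d)^{d/2}\,\kappa\,h_d(\kappa x)e^{-\kappa^2x^2/2}.
\]
Hence $\frac1\pi\int|T|=\rho_d$. The function $|T|'$ vanishes at infinity and has finitely many jumps, all positive. Their sum is therefore at most $\|T''\|_1$, and $\Var(|T|')\le2\|T''\|_1\le C\omega^2$. The second estimate in \eqref{riemann} now gives $\Sigma(B_0)=\rho_d+O(d/N)$.
\end{proof}

\subsection{Large degrees}

\begin{lemma}\label{second}
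We have
\[
Q(N,d)=\frac4\pi R(N,d)+O\Big(\frac1d+\frac{\cos2\theta}{\sqrt N}\Big).
\]
\end{lemma}

\begin{proof}
\emph{Approximating $B$.} Let $\varphi=\log B$. Then $\varphi(0)=\varphi'(0)=0$, $\varphi''(0)=-2$, and
\[
\eps:=\frac{\varphi'''(0)}6=\frac{2\cot2\theta}{3\sqrt N}\in\Big[0,\frac1{3\omega}\Big].
\]
For $|u|\le\omega/2$ we have $\varphi^{(4)}(u)=O(N^{-2}(d\theta^{-4}+N))=O(1/d)$. Put $B_1(u)=e^{-u^2}(1+\eps u^3)$. By Taylor's formula, $B-B_1$ and its derivative are $O(d^{-1}(1+|u|)^7e^{-u^2})$ for $|u|\le d^{1/6}/2$. Using Lemma~\ref{tails} outside this interval, we obtain $\|B-B_1\|_*=O(1/d)$.

With $P(x)=(6x-x^3)/8$,
\[
\int B_1(u)e^{iux}du=\sqrt\pi\,e^{-x^2/4}(1+i\eps P(x))
=\sqrt\pi\,e^{-x^2/4}\big(e^{i\eps P(x)}+O(\eps^2P(x)^2)\big).
\]
It follows from \eqref{cont} and \eqref{QS} that
\begin{equation}\label{Seps}
Q(N,d)=S(\eps)+O(1/d),
\end{equation}
where
\[
S(s)=\frac\delta{\sqrt\pi}\sum_{x\in\Ll}e^{-x^2/4}|\cos\Theta_s(x)|,\qquad
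\Theta_s(x)=\omega x-\frac{d\pi}2+sP(x).
\]

\emph{Removing the cubic phase.} Let $\chi$ be the right derivative of $|\cos|$ and let $w(x)=P(x)e^{-x^2/4}$. The function $S$ is Lipschitz, and for almost all $s\in[0,1]$,
\[
\sqrt\pi\,S'(s)=\delta\sum_{x\in\Ll}w(x)\chi(\Theta_s(x)).
\]
The polynomial $\Theta_s$ has at most three intervals of monotonicity. So the variation of $\chi\circ\Theta_s$ on $[n,n+1]$ is $O(\omega+n^2)$, and $\Var(w\cdot\chi\circ\Theta_s)=O(\omega)$. By \eqref{riemann}, the last sum differs from $\int w\cdot\chi\circ\Theta_s$ by $O(\delta\omega)=O(\theta)$. This integral is $O(1/\omega)$, as one sees by inserting
\[
\omega\,\chi\circ\Theta_s=|\cos\Theta_s|'-sP'\cdot\chi\circ\Theta_s
\]
and integrating the first term by parts. Consequently,
\[
|S(\eps)-S(0)|\le C\eps\Big(\theta+\frac1\omega\Big)\le C\Big(\frac{\cos2\theta}{\sqrt N}+\frac1d\Big).
\]

\emph{Computing $S(0)$.} The Fourier series of $|\cos|$ and Poisson's formula read
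\begin{gather*}
|\cos v|=\frac2\pi\sum_{j\in\ZZ}\frac{(-1)^je^{2ijv}}{1-4j^2},\\
\delta\sum_{x\in\Ll}e^{-x^2/4}e^{2ij\omega x}=2\sqrt\pi\sum_{l\in\ZZ}(-1)^{lN}e^{-N(2j\theta-\pi l)^2}.
\end{gather*}
Together they give
\begin{equation}\label{Szero}
S(0)=\frac4\pi\sum_{j,l\in\ZZ}\frac{(-1)^{j(d+1)+lN}}{1-4j^2}\,e^{-N(2j\theta-\pi l)^2}
=\frac4\pi R(N,d)+O(e^{-d}).
\end{equation}
In the last step we used that $N(2j\theta-\pi l)^2\ge4dj^2+Nl^2$ when $jl\le0$.
\end{proof}

\subsection{The arithmetic factor}
For $q\ge2$, $\sigma=\pm1$ and $\tau\ge0$, put
\[
\Phi_{q,\sigma}(\tau)=\sum_{k\in\ZZ}\frac{\sigma^ke^{-4q^2k^2\tau}}{1-4q^2k^2}.
\]
The $2\pi$-periodic function $f_q$ given on $[-\pi,\pi]$ by $f_q(v)=\frac\pi{2q}\csc(\frac\pi{2q})\cos\frac v{2q}$ has the Fourier coefficients $(-1)^k/(1-4q^2k^2)$. Therefore
\begin{equation}\label{heat}
\Phi_{q,\sigma}(\tau)=\EE f_q\big(v_\sigma+q\sqrt{8\tau}\,Z\big),\qquad v_{-1}=0,\quad v_{1}=\pi.
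\end{equation}

\begin{lemma}\label{arith}
We have $R(N,d)=1+O(d/N)$. Moreover, let $0<\alpha\le\pi/4$ and $\eta=|\theta-\alpha|$.
\begin{enumerate}
\item[(i)] If $\alpha/\pi$ is irrational, then $R(N,d)\to1$ as $N\to\infty$ and $\eta\to0$.
\item[(ii)] If $2\alpha/\pi=p/q$ in lowest terms, then with $\sigma=(-1)^{q(d+1)+pN}$,
\[
R(N,d)=\Phi_{q,\sigma}(N\eta^2)+O_q(\eta+1/N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $R(N,d)-1$ with $2j\theta\le\pi l/2$ contribute $O(e^{-N})$. In the other terms, $1/(4j^2-1)\le C\theta^2/l^2$. Since $\omega\ge1$, we also have $\sum_je^{-N(2j\theta-\pi l)^2}\le C$ for each $l$. Hence $R(N,d)-1=O(\theta^2)=O(d/N)$.

For each $j$, the sum $\sum_le^{-N(2j\theta-\pi l)^2}$ is at most $C$, and in case (i) it tends to $0$. Dominated convergence proves (i).

In case (ii), the constant $1$ and the terms $(j,l)=(kq,kp)$ add up to $\Phi_{q,\sigma}(N\eta^2)$. Among the other terms, those with $4qj\eta\le\pi$ satisfy $|2j\theta-\pi l|\ge\frac\pi{2q}|jp-lq|>0$, so they contribute $O_q(1/N)$. Those with $4qj\eta>\pi$ contribute $O_q(\eta)$.
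\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $d$ and let $N\to\infty$ in Corollary~\ref{two} and in Lemmas~\ref{first}, \ref{second} and \ref{arith}. This gives
\begin{equation}\label{rho}
1\le\rho_d\le2,\qquad \rho_d=4/\pi+O(1/d).
\end{equation}
For $d\le\sqrt N$ we use Lemma~\ref{first} and $R(N,d)=1+O(d/N)$. For $d>\sqrt N$ we use Lemma~\ref{second} and \eqref{rho}. In both cases,
\[
Q(N,d)=\rho_d\big(R(N,d)+O(N^{-1/2})\big).
\]
Stirling's formula for $N!$ and $a!$ gives
\[
\Lambda(N,d)=\binom Nd^{1/2}\frac{(d/e)^{d/2}}{\sqrt{d!}}\Big(1-\frac dN\Big)^{-1/4}\big(1+O(1/N)\big),
\]
and the asymptotic formula follows.

To see that the order of the error is exact, let $N=4d$ with $d$ odd, so that $\theta=\pi/6$ and $\eps\asymp N^{-1/2}$. By \eqref{Seps}, \eqref{Szero} and \eqref{rho},
\[
Q(N,d)-\rho_dR(N,d)=S(\eps)-S(0)+O(1/N).
\]
Now $\Ll=\delta\ZZ$ and $|\cos\Theta_s(k\delta)|=|\sin(k\pi/3+sP(k\delta))|$. Up to $O(v^2)$, the difference $|\sin(k\pi/3+v)|-|\sin(k\pi/3)|$ equals $|v|$, $v/2$ or $-v/2$ according as $k\equiv0,1$ or $2\pmod 3$. Passing to the limit in the three Riemann sums, we find
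\[
\frac{S(\eps)-S(0)}\eps\longrightarrow\frac1{3\sqrt\pi}\int|P(x)|e^{-x^2/4}dx>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
By \eqref{rho}, $\EE|h_d(Z)|/\sqrt{d!}\sim2^{7/4}\pi^{-5/4}d^{-1/4}$, in agreement with \cite{LC}. So \eqref{normalized} equals $R(N,d)+o(1)$, and Lemma~\ref{arith} settles the irrational case.

In the rational case, the stated interval is the range of $f_q$. By Lemma~\ref{arith} and \eqref{heat}, it contains all limits. Conversely, $\Phi_{q,1}$ and $\Phi_{q,-1}$ are continuous on $[0,\infty]$, equal the two endpoints at $0$, and equal $1$ at $\infty$. Changing $d$ by one changes $\theta$ by $O_\alpha(1/N)$. We can therefore prescribe the parities of $N$ and $d$ and the limit of $N\eta^2$ in $[0,\infty]$, while $\theta$ tends to $\alpha$ from below. Both signs $\sigma$ occur, since $p$ and $q$ are not both even. Thus every point of the interval is a limit.
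\end{proof}

\subsection{The best constants}
For bounded degrees we need a numerical bound. It comes from the classical methods of Sonin and Sturm (see \cite{Sze}).

\begin{lemma}\label{rhobound}
For every $d\ge1$ we have $\rho_d<\sqrt2$.
\end{lemma}

\begin{proof}
Direct integration gives $\rho_1=\rho_2=\sqrt{2e/\pi}<1.32$ and $\rho_3=\sqrt{2/(27\pi)}\,(e^{3/2}+4)<1.31$.

Let $d\ge4$ and $\nu=d+\frac12$. The function $\psi=h_de^{-x^2/4}$ satisfies $\psi''+(\nu-x^2/4)\psi=0$. For $V=\psi'^2+(\nu-x^2/4)\psi^2$ we have $V'=-x\psi^2/2$, so $V\le V(0)$. Since $h_d'=dh_{d-1}$, each zero $x_j$ of $h_d$ satisfies $d\,|h_{d-1}(x_j)|e^{-x_j^2/4}\le\sqrt{V(0)}$. As $h_de^{-x^2/2}=-(h_{d-1}e^{-x^2/2})'$, it follows that
\[
\int|h_d|e^{-x^2/2}dx\le2\sum_j|h_{d-1}(x_j)|e^{-x_j^2/2}\le\frac{2\sqrt{V(0)}}d\sum_je^{-x_j^2/4}.
\]
By Sturm's comparison theorem, the $k$-th positive zero of $\psi$ is at least the $k$-th positive zero of $\cos(\sqrt\nu\,x-d\pi/2)$, a function of the same parity. Poisson's formula thus gives
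\[
\sum_je^{-x_j^2/4}\le2\sqrt{\nu/\pi}\,\sum_{k\in\ZZ}e^{-4\nu k^2}\le2.002\sqrt{\nu/\pi}.
\]
Consequently,
\[
\rho_d\le1.001\cdot\frac{2\sqrt2}\pi\cdot\frac{\sqrt{\nu V(0)}}d\Big(\frac ed\Big)^{d/2}.
\]
Here $V(0)=\nu((d-1)!!)^2$ for even $d$, and $V(0)=(d!!)^2$ for odd $d$. For $d=4$ we get $\rho_4<1.406$.

In general $V(0)\le2\nu(d/e)^d$ by \eqref{stirling}. For odd $d$ this also uses
\[
\Big(\frac{d+1}e\Big)^{d+1}=\Big(\frac de\Big)^d\exp\int_d^{d+1}\log s\,ds\le\nu\Big(\frac de\Big)^d.
\]
Hence $\rho_d\le1.001\cdot\frac4\pi(1+\frac1{2d})<1.403$ for $d\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The lower bound is in Corollary~\ref{two}. For $N=2d$ we have $F=2^{-d}\sin^d2t$, so $Q(2d,d)=1$. For $\alpha=\pi/4$ and $\eta=\pi/4-\theta$, Lemmas~\ref{second} and~\ref{arith} give
\begin{equation}\label{middle}
Q(N,d)=\frac4\pi\Phi_{2,\sigma}(N\eta^2)+O(\eta+1/d),\qquad\sigma=(-1)^N.
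\end{equation}
On $[-\pi,\pi]$ we have $\frac4\pi f_2(v)=\sqrt2\cos(v/4)$. In particular, $Q(2d+1,d)\to\sqrt2$.

Suppose that $Q(N,d)\ge\sqrt2$ along a sequence with $N\to\infty$ and $1\le d\le N/2$. Lemmas~\ref{first} and~\ref{rhobound} force $d\to\infty$. Passing to a subsequence, let $\theta\to\alpha$. If $\alpha<\pi/4$, then either $R(N,d)\to1$, or Lemma~\ref{arith}(ii) applies with $q\ge3$. In both cases Lemma~\ref{second} gives $\limsup Q(N,d)\le\frac4\pi\cdot\frac\pi6\csc\frac\pi6=\frac43$. So $\alpha=\pi/4$.

Since $\frac4\pi f_2(v)\le\sqrt2-c(1-\cos v)$, we deduce from \eqref{heat} and \eqref{middle} that
\[
1-e^{-16N\eta^2}\le C(\eta+1/N).
\]
The right-hand side tends to $0$, so $(N\eta)^2\le C(N\eta+1)$ eventually. Therefore $r=N-2d=N\sin2\eta$ is bounded, and we may assume that it is constant. If $r$ is even, then \eqref{middle} gives $Q(N,d)\to1$. So $r$ is odd.

The numbers $2^N|c_m|$ are the moduli of the coefficients of $(1-z^2)^d(1+z)^r$, that is, the moduli of
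\[
b_{s,j}=\sum_k(-1)^k\binom r{2k+s}\binom d{j-k},\qquad s\in\{0,1\},\ j\in\ZZ.
\]
The numbers $A_s=\sum_k(-1)^k\binom r{2k+s}$ are the real and imaginary parts of $(1+i)^r$. Hence $|A_s|=2^{(r-1)/2}$, and $\sum_jb_{s,j}=2^dA_s$.

Choose $\kappa>0$ small in terms of $r$. For large $d$ and $|j-d/2|\le\kappa d$, the quotients $\binom d{j-k}/\binom dj$, $0\le k\le r$, are so close to $1$ that $b_{s,j}$ has the sign of $A_s$. By the binomial tail bound, the sum of $2^{-d}|b_{s,j}|$ over the other $j$ is exponentially small in $d$. Thus
\[
\sum_m|c_m|=\sqrt2\cdot2^{-N/2}\big(1+O_r(N^{-2})\big).
\]
On the other hand, $(\log F)''\le-N$ on $(0,\pi/2)$ and $\eta\ge1/(2N)$. This gives $2^{-N/2}=F(\pi/4)\le e^{-1/(8N)}F(\theta)$. Hence $Q(N,d)<\sqrt2$ for large $N$, a contradiction.
\end{proof}

\section{Sidon vs projection constant}

The Sidon constant $\sid(\Bb^N_{=d})$ is the least $C$ such that $\sum_S|\widehat f(S)|\le C\|f\|_\infty$ for all $f=\sum_S\widehat f(S)x^S$ in $\Bb^N_{=d}$. By \cite[Theorem 5.1]{DGMMM}, the quotient
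\[
s(N,d):=\sid(\Bb^N_{=d})\big/\lam(\Bb^N_{=d-1})
\]
is at most $C^d$. Let $\mathrm{BH}_d$ be the least constant, independent of $N$, such that $\|\widehat f\|_{2d/(d+1)}\le\mathrm{BH}_d\|f\|_\infty$ on $\Bb^N_{\le d}$. It grows at most polynomially in $d$, by results of Ivanisvili \cite{Iva} and of Slote, Tseng and Volberg \cite{STV}.

\begin{theorem}\label{sidon}
For $2\le d\le N/2$ we have $s(N,d)\le Cd^{1/4}\,\mathrm{BH}_d$. Moreover, for all $d\ge2$,
\[
s(2d,d)\ge c\,\frac{d^{1/4}}{\sqrt{\log d}},\qquad\liminf_{N\to\infty}s(N,d)\ge c.
\]
\end{theorem}

The last estimate gains a factor $d^{1/4}$ over the random-sign bound $\sid(\Bb^N_{=d})\ge cN^{-1/2}\binom Nd^{1/2}$ from \cite{DGMMM}. We do not determine the exact order of $s(N,d)$.

\begin{proof}
Let $M=\binom Nd\ge(N/d)^d$. By \eqref{order}, $\lam(\Bb^N_{=d-1})\asymp d^{1/4}\sqrt{M/N}$. H\"older's inequality gives $\sid(\Bb^N_{=d})\le\mathrm{BH}_dM^{(d-1)/(2d)}\le\mathrm{BH}_d\sqrt{Md/N}$, which is the first claim.

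By Spencer's theorem \cite{Spe}, for any $n\ge M$ linear forms in $M$ variables with coefficients in $[-1,1]$ there is a sign vector at which all of them have modulus at most $C\sqrt{M\log(2n/M)}$. We apply this to the $n=4^d$ point evaluations on $\Bb^{2d}_{=d}$. It gives $\sid(\Bb^{2d}_{=d})\ge c\sqrt{M/\log d}$, which is the second claim.

For the third we use a triangular variant of the matrix products of Bohnenblust and Hille \cite{BH}. There are Hadamard matrices of every order in $\mathcal H=\{2^i12^j:i,j\ge0\}$. The ratio of consecutive elements of $\mathcal H$ tends to $1$, because $\log12/\log2$ is irrational.

Fix $d$. For $n\in\mathcal H$, divide $(0,1]$ into intervals $J_1,\dots,J_n$ of equal mass for the density $s\mapsto de^{-ds}$. This mass is less than $1/n$. For a multiple $m$ of $d$, let $I_k=\{g\in[m]:g/m\in J_k\}$, and let $\ell_k$ be the least element of $\mathcal H$ with $\ell_k\ge|I_k|$. Taking first $n$ and then $m$ large, we achieve
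\begin{equation}\label{weights}
\frac1{n\ell_k}\ge\Big(1-\frac1d\Big)\frac dm\,e^{-dg/m}\quad(g\in I_k),
\qquad \Big(1-\frac2e\Big)\binom md\ge\frac{m^d}{4\,d!}.
\end{equation}
For large $N$ put $K=n\ell_1\cdots\ell_nL$, where $L\in\mathcal H$ is maximal subject to $mK\le N$. Then $mK\sim N$.

Fix a normalized Hadamard matrix on each factor of $\RR^K=\RR^n\otimes\RR^{\ell_1}\otimes\dots\otimes\RR^{\ell_n}\otimes\RR^L$. If $g$ is the $i$-th element of $I_k$, define $V_g$ as the following tensor product. On $\RR^n$ take the orthogonal projection onto the $k$-th column, on $\RR^{\ell_k}$ the orthogonal projection onto the $i$-th column, and on every other factor the Hadamard matrix itself. All entries of $V_g$ have modulus $(Kn\ell_k)^{-1/2}$. Moreover, $V_g^TV_{g'}=0$ for $g\ne g'$, and $\sum_gV_g^TV_g\le\mathrm{id}$. Hence the strictly lower triangular $m\times m$ block matrix $U$ with blocks $U_{b+g,b}=V_g$ is a contraction on $\ell_2^{mK}$.

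Let $v$ and $w$ be the normalized indicator vectors of the first and the last $m/d$ blocks. With $D_x=\operatorname{diag}(x_1,\dots,x_{mK})$, put
\[
f(x)=\big\langle(D_xU)^{d-1}D_xv,\,w\big\rangle.
\]
Then $\|f\|_\infty\le1$. Each monomial of $f$ takes one variable from each of $d$ blocks $b_1<\dots<b_d$ with $b_1\le m/d$ and $b_d>m-m/d$, and it arises exactly once. So $f\in\Bb^N_{=d}$, and the number of its monomials is at least
\[
K^d\Big(\binom md-2\binom{m-m/d}d\Big)\ge K^d\Big(1-\frac2e\Big)\binom md\ge\frac{(mK)^d}{4\,d!}.
\]
The gaps $b_{j+1}-b_j$ add up to less than $m$. By \eqref{weights}, each coefficient therefore has modulus at least $c\,(d/(mK))^{(d+1)/2}e^{-d/2}$. It follows that
\[
\sid(\Bb^N_{=d})\ge c\,\frac{(mKd/e)^{(d-1)/2}}{(d-1)!}.
\]
Finally, by Corollary~\ref{two}, as $N\to\infty$,
\[
\lam(\Bb^N_{=d-1})\le2\Lambda(N,d-1)\sim2\,\frac{(N(d-1)/e)^{(d-1)/2}}{(d-1)!}.\qedhere
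\]
\end{proof}

\end{document}
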